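\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{times}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Sep}{\textsc{Separate}}
\newcommand{\Smooth}{\textsc{Smooth}}

\title{Locally Optimal Load Balancing in Polynomially Many Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study locally optimal load balancing with indivisible tokens. Each node of a network of maximum degree $\Delta$ starts with at most $L$ tokens. The nodes have to redistribute the tokens so that the loads of any two neighbors differ by at most one, in a number of communication rounds that does not depend on the size of the network.

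Feuilloley, Hirvonen and Suomela (2015) solved this problem in $\bigo(L^3\Delta^L)$ rounds and left open whether $\poly(L,\Delta)$ rounds suffice. It was conjectured that they do not.

We refute this conjecture with a deterministic algorithm that takes $\bigo(L^5\Delta\log\Delta)$ rounds on every graph. It needs no identifiers and sends messages of $\bigo(L\log\Delta)$ bits. We also show that, for every $r$, the loads of all pairs of nodes within distance $r$ can be brought to within two of each other in $\bigo(r^4L^5\Delta\log\Delta)$ rounds. The main tool is the \emph{cumulative fairness} that Berenbrink, Klasing, Kosowski, Mallmann-Trenn and Uzna\'nski introduced for diffusion. We apply it to probes that search for possible token transfers. Each probe follows a Markov chain towards the most loaded nodes and then follows the time reversal of that chain. This repeatedly halves, at every underloaded node, the number of short walks to a most loaded node.
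\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about \emph{local algorithms for discrete load balancing}. The processors are the $n$ nodes of a graph $G$ of maximum degree $\Delta$, and each of them holds between $0$ and $L$ tokens. Making all loads nearly equal is a global task, which can take time proportional to the diameter of $G$. Its local counterpart asks for a \emph{locally optimal} distribution, in which the loads at the two ends of each edge differ by at most one. Equivalently, no token can gain by moving to a neighboring node.

Such a distribution can be reached by moving one token at a time across an edge whose load difference is at least two. If the topmost token is always the one that moves, no token makes more than $L$ moves. A solution therefore exists in which every token stays close to its origin, and the question is how fast the nodes can find one.

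Feuilloley, Hirvonen and Suomela~\cite{FHS15} introduced the problem and showed that it can be solved in time independent of $n$. For \emph{fractional} load, which can be split arbitrarily, their algorithm takes $\poly(L,\Delta)$ rounds. For \emph{discrete} load it takes $\bigo(L^3\Delta^L)$ rounds, and they left the existence of an efficient algorithm open. They also proved that $\Delta^{\Omega(L)}$ rounds are needed by every \emph{careful} algorithm, that is, one that moves only $\poly(L)$ tokens over an edge per round. This class includes the usual diffusion and matching schemes. Brandt, Keller, Rybicki, Suomela and Uitto~\cite[Section~2.2]{BKRSU21} restate the question and record the conjecture that no $\poly(L,\Delta)$-round algorithm exists.

\subsection{Our Contribution}

We show that the discrete problem can be solved in $\poly(L,\Delta)$ rounds. To our knowledge, $\bigo(L^3\Delta^L)$ was the best previous bound independent of $n$ for general graphs. Table~\ref{tab:compare} compares the results.

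\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Algorithm & Load & Rounds & Ref.\\
\midrule
Any algorithm & either & $\Omega(L)$ & \cite{FHS15}\\
Any careful algorithm & either & $\Delta^{\Omega(L)}$ & \cite{FHS15}\\
\midrule
Pushing along diagonals (paths and cycles only) & discrete & $\bigo(L)$ & \cite{FHS15}\\
Almost maximal fractional matchings & fractional & $\poly(L,\Delta)$ & \cite{FHS15}\\
Maximal matchings, by proposals & discrete & $\bigo(L^3\Delta^L)$ & \cite{FHS15}\\
Maximal matchings, by rounding (uses identifiers) & discrete & $\poly(L,\log\Delta)\cdot\log n$ & \cite{FHS15,Fis17}\\
\midrule
\textbf{Cumulatively fair probing} & discrete & $\bigo(L^5\Delta\log\Delta)$ & Thm~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Deterministic bounds for locally optimal load balancing.}
\label{tab:compare}
\end{table}

\paragraph{A single threshold.}
Suppose that no load exceeds $h$. We give a procedure after which every node of load $h$ is at distance more than $R$ from every node of load at most $h-3$ (Theorem~\ref{thm:sep}). Its running time is polynomial in $R$ and $L$ and almost linear in $\Delta$, although a node may start in conflict with about $\Delta^R$ others.

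\paragraph{Arbitrary loads.}
Applying the procedure to all thresholds from the top down, we make the loads of any two nodes within distance $r$ differ by at most two, in $\bigo(r^4L^5\Delta\log\Delta)$ rounds (Theorem~\ref{thm:smooth}). The case $r=3$, followed by one bipartite maximal matching, gives a locally optimal distribution (Theorem~\ref{thm:main}).

We add two lower bounds, both simple adaptations of known arguments. The first shows that the dependence on $r$ and $L$ must be at least linear (Theorem~\ref{thm:lowpath}). The second shows that a local algorithm cannot in general stay close to a given fractional solution (Theorem~\ref{thm:lowround}).

\paragraph{Technical contributions.}
Our starting point is the work of Berenbrink et al.~\cite{BKKMU15} on \emph{cumulatively fair} diffusion. There, the total number of tokens that a node has sent over each edge stays within a constant of that edge's share. Over a long interval, the rounding error is then paid only once, while the flow grows with the length of the interval. They deduce that every node comes close to the average load at some step of the interval, and they use monotone threshold potentials to make this progress permanent.

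We follow the same plan, but diffusion is careful and hence too slow for our problem. We make three changes. First, we route \emph{probes} instead of tokens. A probe stands for a possible transfer and costs nothing when it is declined, so exponentially many probes may cross an edge at once. Second, every intermediate node creates probes of its own, and these pay for the rounding error made at that node. Third, probes are routed twice. They first travel to the nodes of load $h$. Such a node either meets a probe that can take a token from it, or it has collected a large number of probes that can each supply a token. In the second case the reversed chain delivers these probes to the nodes that need tokens, in the right proportions. The resulting guarantee holds at every node and not only on average, which is why $n$ does not enter the bound.

\subsection{Related Work}

We discuss the work closest to our problem and the origins of the tools we use.

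\paragraph{Locally optimal load balancing.}
The discrete algorithm of~\cite{FHS15} treats the levels $L,L-1,\dots$ in turn. It matches the tokens of the current level to free slots in the cones below them, and it freezes the tokens whose cones are full. Each level needs a maximal matching in a virtual bipartite graph of degree $D=\bigo(L\Delta^L)$. The proposal algorithm~\cite{HKP01} finds one in $\bigo(D)$ rounds, and for general bipartite graphs no bound independent of $n$ can be $o(D)$~\cite{BBHORS19}. A faster general matching routine therefore cannot settle the question. If dependence on $n$ is allowed, one can substitute the algorithm of~\cite{Fis17}, as in Table~\ref{tab:compare}, or the randomized algorithm of~\cite{BEPS16}, which gives $\poly(L,\log\Delta,\log\log n)$ rounds. These bounds are incomparable with ours. From~\cite{FHS15} we take the top-down order, the frozen cones and the final matching step, which they used on paths.

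\paragraph{Other locally stable states.}
Polynomial bounds were known for related problems in which an edge can shift only one unit of load. Stable orientations can be found in $\bigo(\Delta^5)$ rounds~\cite{CHSW12}, and this was improved to $\bigo(\Delta^4)$ by means of the token dropping game~\cite{BKRSU21}. In our problem a single edge may have to carry $\Delta^{\Omega(L)}$ tokens. For general local potential problems on bounded-degree graphs, the authors of~\cite{BBDKOSS25} obtain running times polylogarithmic in $n$.

\paragraph{Diffusion and rotor-routers.}
Discrete diffusion is usually analyzed by comparison with a Markov chain, with the aim of bounding the global discrepancy~\cite{RSW98,SS12,BKKMU15}. The rotor-router is the basic cumulatively fair scheme. Versions with unequal shares appear in~\cite{AHMP09,HP10,SYKY13}. The rule we use is Jefferson's method of apportionment~\cite{BY82}.

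\paragraph{Path counts.}
Splitting flow in proportion to numbers of paths is a known technique for blocking flows and matchings~\cite{Coh95,LPP08,HHS23}. Those works obtain integral solutions by sampling or by rounding along Euler partitions, in time that depends on $n$.

\subsection{Model and Notation}\label{sec:model}

Let $G=(V,E)$ be a finite simple graph of maximum degree at most $\Delta$, where $\Delta\ge2$. We write $N(v)$ for the set of neighbors of $v$ and $\dist$ for the distance in $G$. Logarithms are binary.

Computation proceeds in synchronous rounds, in each of which a node may send one message to each neighbor. Initially, a node $v$ knows the parameters of the algorithm (including $L$ and $\Delta$), its load $x(v)\in\{0,\dots,L\}$, and a numbering of its own edges. It has no identifier and does not know $n$. This is the deterministic \emph{port-numbering model}. Every algorithm for it also runs in the LOCAL model.

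As in~\cite{FHS15}, the output is an integer flow $f(u,v)=-f(v,u)$ on every edge, known to both endpoints, such that the final loads
\[
 y(v)=x(v)+\sum_{u\in N(v)}f(u,v)
\]
lie in $\{0,\dots,L\}$. \emph{Sending a token} along a walk adds one unit of flow along that walk, and so changes only the loads of its two ends. The \emph{$r$-local discrepancy} of $y$ is the maximum of $y(u)-y(v)$ over all $u,v$ with $\dist(u,v)\le r$. The loads are \emph{locally optimal} if their $1$-local discrepancy is at most $1$.

\section{Results for a Single Threshold}\label{sec:sep}

In this section we separate the most loaded nodes from the nodes that lie at least three tokens below them. We need a weighted, one-sided form of the fairness condition of~\cite{BKKMU15}.

\begin{definition}\label{def:fair}
A \emph{splitter} has outlets $1,\dots,k$ with positive shares $p_1,\dots,p_k$ that sum to $1$. It assigns items to outlets one at a time. It is \emph{cumulatively fair} if, for all $m$ and $j$, outlet $j$ receives at least $p_jm-1$ of the first $m$ items.
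\end{definition}

\begin{observation}\label{obs:jefferson}
Let $c_j$ be the number of items that outlet $j$ has received so far. A splitter that always chooses an outlet minimizing $(c_j+1)/p_j$ is cumulatively fair.
\end{observation}

This is the lower quota property of Jefferson's method, and Appendix~\ref{app:sep} includes a proof. All splitters below use this rule.

Fix an integer $h$ with $3\le h\le L$, and assume that all loads lie in $\{0,\dots,h\}$. We call a node \emph{high} if its current load is $h$, \emph{full} if its current load is at least $h-1$, and \emph{low} if its current load is at most $h-3$.

\begin{theorem}\label{thm:sep}
Let $R\ge1$ be an integer and let $y\colon V\to\{0,\dots,h\}$ be the current loads. There is a procedure $\Sep(h,R)$ that produces integer loads $y'$ such that
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $\min\{y(v),h-2\}\le y'(v)\le h$ for every node $v$, and
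\item under $y'$, no high node is within distance $R$ of a low node.
\end{enumerate}
It takes $\bigo\big(R^3(R\Delta+L)\log\Delta\big)$ rounds and uses messages of $\bigo(R\log\Delta)$ bits.
\end{theorem}

We first describe the procedure and then prove the theorem through four lemmas. The procedure consists of $\lfloor R\log\Delta\rfloor+1$ \emph{epochs}. Each epoch builds a layered graph from the current set of high nodes, and then routes probes through this fixed graph for many steps.

\paragraph{The layered graph.}
Let $H$ be the set of high nodes at the start of the epoch. For $0\le i\le R$, let $a_i(v)$ be the number of walks of length $i$ that start at $v$ and end in $H$. Thus $a_0$ is the indicator function of $H$, and
\begin{equation}\label{eq:count}
 a_i(v)=\sum_{u\in N(v)}a_{i-1}(u)\qquad(1\le i\le R).
\end{equation}
A pair $z=(v,i)$ with $a_i(v)>0$ is a \emph{copy} of $v$ in \emph{layer} $i$, and we write $a(z)=a_i(v)$. There is an arc $z\to z'$ between copies $z=(v,i)$ and $z'=(u,i-1)$ whenever $u\in N(v)$. Every copy has at most $\Delta$ incoming and at most $\Delta$ outgoing arcs. For an arc $z\to z'$ let
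\[
 P(z,z')=a(z')/a(z).
\]
By~\eqref{eq:count}, these numbers sum to $1$ over the arcs leaving any copy outside layer $0$.

Going from layer $R$ down to layer $0$, we define
\[
 \sigma(z')=\sum_{z:\,z\to z'}w(z)P(z,z'),\qquad w(z')=\lceil\sigma(z')\rceil+1 .
\]
In layer $R$ the sum is empty and $w=1$. For every copy $z$ we have
\begin{equation}\label{eq:w}
 1\le\sigma(z)+1\le w(z)\le\sigma(z)+2 .
\end{equation}
Finally, we reverse $P$ with respect to the weights $w$. For an arc $z\to z'$ and a copy $z'$, respectively, let
\begin{equation}\label{eq:Q}
 Q(z',z)=\frac{w(z)P(z,z')}{w(z')},\qquad q(z')=1-\frac{\sigma(z')}{w(z')}\ \ge\ \frac1{w(z')} .
\end{equation}
Then $q(z')+\sum_{z:\,z\to z'}Q(z',z)=1$.

Every copy $z$ outside layer $0$ has a \emph{forward splitter}, with one outlet of share $P(z,z')$ leading to each $z'$ with $z\to z'$. Every copy $z'$ has a \emph{backward splitter}, with one outlet of share $Q(z',z)$ leading to each $z$ with $z\to z'$, and one more outlet of share $q(z')$ called its \emph{exit}. The splitters are created at the start of the epoch and keep their counters from step to step.

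\paragraph{The steps of an epoch.}
Set
\[
 \kappa=2(R\Delta+L),\qquad K=2\kappa+\Delta .
\]
An epoch has $(R+1)K$ steps. Step $t$ consists of the following stages, where $i=t\bmod(R+1)$.
\begin{enumerate}[label=(S\arabic*),itemsep=2pt]
\item\label{s:launch} Every node $v$ that has a copy in layer $i$ creates one probe at $(v,i)$. We call $v$ the \emph{owner} of this probe. The probe is an \emph{offer} if $v$ is full, and a \emph{request} otherwise.
\item\label{s:forward} All probes pass through the forward splitters until they reach layer $0$.
\item\label{s:shed} Every node $u\in H$ that is still high, and whose copy $(u,0)$ has received a request in this step, sends one token to the owner of one such request. All requests are then discarded.
\item\label{s:back} Starting from layer $0$, all offers pass through the backward splitters until they leave by an exit.
\item\label{s:fill} Every low node $s$ accepts the offers that left by the exits of its copies, one at a time, until there are none left or its load is $h-2$. The owner of each accepted offer sends one token to $s$. All offers are then discarded.
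\end{enumerate}
Probes that reach a splitter together enter it in arbitrary order. Tokens travel along the routes of the corresponding probes. Stage~\ref{s:back} ends because the exit is the only backward outlet in layer $R$.

The first lemma shows that progress is never undone.

\begin{lemma}[Monotonicity]\label{lem:mono}
A node that sends a token is left with load at least $h-2$. A node that receives a token is left with load at most $h-1$. In particular, no node ever becomes high, no node ever becomes low, and a low node never loses a token.
\end{lemma}

\begin{proof}
A node owns at most one probe in each step. In~\ref{s:shed}, a sender drops from $h$ to $h-1$. A recipient owns a request, so it had load at most $h-2$, and it receives only one token. Hence all owners of offers are still full after~\ref{s:shed}. In~\ref{s:fill}, each of them accepts nothing and sends at most one token, so it keeps at least $h-2$. The recipients in~\ref{s:fill} do not go above $h-2$.
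\end{proof}

We now fix an epoch. For a copy $z$, let $F(z)$ be the total number of probes that are created at $z$ in~\ref{s:launch} or arrive at $z$ in~\ref{s:forward}, summed over all steps of the epoch. Let $B(z)$ be the total number of offers that enter the backward splitter of $z$. The next two lemmas bound these cumulative flows from below.

\begin{lemma}[Forward flow]\label{lem:forward}
Every copy $z'$ satisfies $F(z')\ge\kappa\,w(z')$.
\end{lemma}

\begin{proof}
We use induction from layer $R$ down to layer $0$. Exactly $K$ probes are created at $z'$. For each of the at most $\Delta$ arcs $z\to z'$, the forward splitter of $z$ handles $F(z)$ probes in the epoch. By cumulative fairness, at least $P(z,z')F(z)-1$ of them go to $z'$. Using the induction hypothesis and then~\eqref{eq:w}, we get
\[
 F(z')\ \ge\ K-\Delta+\sum_{z:\,z\to z'}P(z,z')F(z)\ \ge\ 2\kappa+\kappa\,\sigma(z')\ \ge\ \kappa\,w(z').
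\]
In layer $R$ the sum is empty, so the same calculation gives the base case.
\end{proof}

Let $H'$ be the set of high nodes at the end of the epoch, and let $a'_i(v)$ be the number of walks of length $i$ from $v$ to $H'$. By Lemma~\ref{lem:mono} we have $H'\subseteq H$, so $a'_i(v)\le a_i(v)$. For a copy $z=(v,i)$, let
\[
 \rho(z)=a'_i(v)/a_i(v)
\]
be the fraction of its walks that survive the epoch. The numbers $a'_i$ also satisfy~\eqref{eq:count}, and they vanish on pairs that are not copies. Hence every copy $z$ outside layer $0$ satisfies
\begin{equation}\label{eq:rho}
 \rho(z)=\sum_{z':\,z\to z'}P(z,z')\,\rho(z').
\end{equation}

\begin{lemma}[Backward flow]\label{lem:backward}
Every copy $z$ in layer $i$ satisfies $B(z)/w(z)\ge\kappa\,\rho(z)-i\Delta$.
\end{lemma}

\begin{proof}
We use induction on $i$. Let $z=(u,0)$. If $u\notin H'$, then $\rho(z)=0$ and there is nothing to prove. If $u\in H'$, then by Lemma~\ref{lem:mono} the node $u$ is high throughout the epoch. So no request reaches $z$ in any step, since otherwise $u$ would send a token in~\ref{s:shed}. All $F(z)$ probes at $z$ are therefore offers, and they all enter the backward splitter. Lemma~\ref{lem:forward} gives $B(z)=F(z)\ge\kappa\,w(z)$, as required.

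Now let $i\ge1$. For each of the at most $\Delta$ arcs $z\to z'$, the backward splitter of $z'$ passes at least $Q(z',z)B(z')-1$ offers to $z$. By~\eqref{eq:Q}, the induction hypothesis and~\eqref{eq:rho},
\[
 B(z)\ \ge\ w(z)\sum_{z':\,z\to z'}P(z,z')\,\frac{B(z')}{w(z')}\ -\ \Delta
 \ \ge\ w(z)\big(\kappa\,\rho(z)-(i-1)\Delta\big)-\Delta .
\]
Dividing by $w(z)\ge1$ completes the induction.
\end{proof}

A node that keeps more than half of its walks thus receives more offers than it can accept while staying low.

\begin{lemma}[Halving]\label{lem:halve}
If a node $s$ is low at the end of the epoch, then $a'_i(s)\le a_i(s)/2$ for all $0\le i\le R$.
\end{lemma}

\begin{proof}
If $a_i(s)=0$, then $a'_i(s)=0$. Otherwise $z=(s,i)$ is a copy. Let $X$ be the number of offers that leave by its exit during the epoch. Cumulative fairness, \eqref{eq:Q} and Lemma~\ref{lem:backward} give
\[
 X\ \ge\ q(z)B(z)-1\ \ge\ \frac{B(z)}{w(z)}-1\ \ge\ \kappa\,\rho(z)-R\Delta-1 .
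\]
By Lemma~\ref{lem:mono}, the node $s$ is low throughout the epoch and loses no token. Its load never reaches $h-2$, so it accepts all $X$ offers. Therefore $X\le h-3\le L-1$. Together these bounds give $\kappa\,\rho(z)\le R\Delta+L=\kappa/2$.
\end{proof}

It remains to account for communication. It suffices to transmit numbers of probes, and the routine details are in Appendix~\ref{app:sep}.

\begin{proposition}\label{prop:impl}
The layered graph can be built in $\bigo(R)$ rounds, and each step can be executed in $\bigo(R)$ rounds, with messages of $\bigo(R\log\Delta)$ bits.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Claim (i) follows from Lemma~\ref{lem:mono}. For Claim (ii), let $s$ be low at the end of the procedure and let $0\le i\le R$. By Lemma~\ref{lem:mono}, the node $s$ is low at the end of every epoch. Initially there are at most $\Delta^R$ walks of length $i$ from $s$ to a high node. By Lemma~\ref{lem:halve}, each of the $\lfloor R\log\Delta\rfloor+1$ epochs at least halves this number. At the end it is smaller than $1$, and hence zero. So no high node is within distance $R$ of $s$.

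There are $\bigo(R\log\Delta)$ epochs with $(R+1)K=\bigo(R(R\Delta+L))$ steps each. The bounds on rounds and messages now follow from Proposition~\ref{prop:impl}.
\end{proof}

\section{Results for Arbitrary Loads}\label{sec:all}

In this section we combine the thresholds and obtain our two main results.

\begin{theorem}\label{thm:smooth}
For every integer $r\ge1$ there is a deterministic port-numbering algorithm $\Smooth(r)$ that produces integer loads of $r$-local discrepancy at most $2$. It takes $\bigo(r^4L^5\Delta\log\Delta)$ rounds and uses messages of $\bigo(rL\log\Delta)$ bits.
\end{theorem}

\begin{theorem}\label{thm:main}
Discrete locally optimal load balancing can be solved by a deterministic port-numbering algorithm in $\bigo(L^5\Delta\log\Delta)$ rounds, with messages of $\bigo(L\log\Delta)$ bits.
\end{theorem}

The running time in Theorem~\ref{thm:main} therefore stays polynomial even if messages have constant size.

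The difficulty is that a call of \Sep{} could destroy the separation obtained at an earlier threshold. To prevent this we maintain a slowly varying lower bound $\varphi\colon V\to\mathbb R$ on the loads, and we withdraw the nodes at which $\varphi$ is large. The function $\varphi$ plays the role of the frozen cones of~\cite{FHS15}.

Let $\varepsilon=1/(r+1)$ and $R=(r+1)L$. The algorithm $\Smooth(r)$ starts with $\varphi\equiv0$. For $h=L,L-1,\dots,3$ it executes the following \emph{phase}.
\begin{enumerate}[label=(P\arabic*),itemsep=2pt]
\item\label{p:sep} Let $A=\{v:\varphi(v)\le h-2\}$. Run $\Sep(h,R)$ on the induced subgraph $G[A]$.
\item\label{p:floor} Let $U$ be the set of nodes of $A$ that now have load $h$. Replace $\varphi$ by
\[
 \varphi'(v)=\max\{\varphi(v),\ h-2-\varepsilon\dist(v,U)\}.
\]
The distance is measured in $G$, and it is infinite if $v$ cannot reach $U$.
\end{enumerate}
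We say that loads $y$ and a function $\varphi$ are \emph{$h$-consistent} if $|\varphi(u)-\varphi(v)|\le\varepsilon$ for every edge $\{u,v\}$, and
\[
 0\le\varphi(v)\le y(v)\le\max\{\varphi(v)+2,\ h\}\qquad\text{for all }v\in V.
\]

\begin{lemma}\label{lem:phase}
Suppose that $(y,\varphi)$ is $h$-consistent at the start of phase $h$. Then all loads in $A$ are at most $h$, so that \Sep{} is applicable, and the resulting pair $(y',\varphi')$ is $(h-1)$-consistent.
\end{lemma}

\begin{proof}
For $v\in A$ we have $\varphi(v)+2\le h$, and hence $y(v)\le h$. On a component of $G$ that meets $U$, the function $\varphi'$ is the maximum of two functions that change by at most $\varepsilon$ along each edge, so it has the same property. On the other components $\varphi'=\varphi$. Also $\varphi'\ge\varphi\ge0$.

\emph{Upper bound.} If $v\notin A$, then $y'(v)=y(v)\le\varphi(v)+2\le\varphi'(v)+2$, because $\varphi(v)+2>h$. If $v\in U$, then $y'(v)=h\le\varphi'(v)+2$. If $v\in A\setminus U$, then $y'(v)\le h-1$.

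\emph{Lower bound.} First, $y'\ge\varphi$ everywhere. Outside $A$ the loads have not changed, and for $v\in A$ Theorem~\ref{thm:sep}(i) gives $y'(v)\ge\min\{y(v),h-2\}\ge\varphi(v)$. It remains to show that $y'(v)\ge h-2-\varepsilon\ell$, where $\ell=\dist(v,U)$.

If $\ell>R$, then the right-hand side is negative, since $\varepsilon R=L$. Otherwise take a path of length $\ell$ from $v$ to $U$. If the path lies in $A$, then $y'(v)\ge h-2$ by Theorem~\ref{thm:sep}(ii). If it contains a node $v'\notin A$, then
\[
 y'(v)\ge\varphi(v)\ge\varphi(v')-\varepsilon\ell>h-2-\varepsilon\ell .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
For $L\le2$ no token has to move. Let $L\ge3$. The initial pair $(x,0)$ is $L$-consistent, so by Lemma~\ref{lem:phase} the final pair $(y,\varphi)$ is $2$-consistent. As $\varphi\ge0$, this means $\varphi\le y\le\varphi+2$. If $\dist(u,v)\le r$, then
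\[
 y(u)-y(v)\le\varphi(u)+2-\varphi(v)\le2+\frac r{r+1}<3 .
\]
The loads are integers, so the $r$-local discrepancy is at most $2$. They stay in $\{0,\dots,L\}$ by Theorem~\ref{thm:sep}(i).

One round lets every node learn which of its neighbors lie in $A$. Stage~\ref{p:floor} needs only $R$ rounds of breadth-first search from $U$, because it does not change $\varphi$ at larger distances. By Theorem~\ref{thm:sep}, each of the fewer than $L$ phases therefore takes $\bigo(R^4\Delta\log\Delta)$ rounds, with messages of $\bigo(R\log\Delta)$ bits. Substituting $R=(r+1)L$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\Smooth(3)$ and let $y$ be the resulting loads. Call an edge \emph{steep} if the loads of its ends differ by exactly $2$. No node is both the upper end of one steep edge and the lower end of another, since this would give a load difference of $4$ within distance $2$. So the steep edges form a bipartite graph in which every node knows its side.

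We find a maximal matching of this graph with the proposal algorithm~\cite{HKP01}. For $j=1,\dots,\Delta$, every unmatched upper node proposes along its $j$-th steep edge, if it has one, and every unmatched lower node that receives proposals accepts one of them. This takes $\bigo(\Delta)$ rounds. We then move one token down each matching edge.

Consider any edge $\{u,v\}$ of $G$. If neither end is matched, then by maximality the edge is not steep, and its loads differ by at most $1$. Otherwise, say that $u$ is matched to $u'$. Then $\{y(u),y(u')\}=\{m-1,m+1\}$ for some integer $m$, and the new load of $u$ is $m$. The $3$-local discrepancy of $y$ is at most $2$, so $y$ takes values in $[m-1,m+1]$ at all nodes within distance $3$ of both $u$ and $u'$. These nodes include $v$ and, if $v$ is matched, its partner $v'$. The new load of $v$ is either $y(v)$ or $(y(v)+y(v'))/2$. In both cases it differs from $m$ by at most $1$.
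\end{proof}

\section{Lower Bounds}\label{sec:lower}

We close with two limits on what can be improved. Both concern the model of Section~\ref{sec:model}, and both are proved in Appendix~\ref{app:lower}. The first extends the $\Omega(L)$ bound of~\cite{FHS15} to the setting of Theorem~\ref{thm:smooth}.

\begin{theorem}\label{thm:lowpath}
If an algorithm achieves $r$-local discrepancy at most $2$ on all paths in $T$ rounds, then $2T+1>r(L-2)/2$.
\end{theorem}

The loads produced by \Smooth{} lie within $1$ of the slowly varying function $\varphi+1$, which is built up while the tokens move. One might hope instead to compute a smooth fractional solution first and then round it with constant error. The next theorem rules this out. It rests on the hardness of sinkless orientation~\cite{BFHKLRSU16}.

\begin{theorem}\label{thm:lowround}
Let $1\le L\le\Delta$. Consider $\Delta$-regular bipartite graphs with initial load $L$ on one side and $0$ on the other. For every discrete algorithm whose running time is bounded independently of $n$, there is such an instance on which some node has final load $L$.
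\end{theorem}

On these instances, a fractional flow of $L/(2\Delta)$ over every edge gives each node load exactly $L/2$.

\section{Conclusion}

Cumulatively fair routing of probes solves discrete locally optimal load balancing in $\bigo(L^5\Delta\log\Delta)$ rounds, which answers the question of~\cite{FHS15}. We have not determined the exact complexity, and two questions remain. 1) What is the right exponent of $L$? It lies between $1$ and $5$. 2) For constant $L$, are $\Omega(\Delta)$ rounds necessary when the flow on an edge is unrestricted?

\appendix
\section*{APPENDIX}

\section{Omitted Proofs from Section~\ref{sec:sep}}\label{app:sep}

\subsection{Proof of Observation~\ref{obs:jefferson}}

\begin{proof}
Let $c_1,\dots,c_k$ be the counters after $m$ items, and suppose that $c_j+1\le p_jm$ for some $j$. Consider an outlet $i$ with $c_i\ge1$. When it was chosen for the last time, its value in the minimization was $c_i/p_i$, and the value of outlet $j$ was at most $(c_j+1)/p_j\le m$. Hence $c_i\le p_im$. The same bound is trivial if $c_i=0$, and it is strict for $i=j$. Summing over $i$ gives $m<m$, a contradiction.
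\end{proof}

\subsection{Proof of Proposition~\ref{prop:impl}}

\begin{proof}
Each node simulates its own copies, and every arc runs along an edge of $G$.

\emph{Building the graph.} The numbers $a_i(v)\le\Delta^R$ are computed from~\eqref{eq:count} in $R$ rounds. Then, for $i=R,\dots,1$, every copy $z$ in layer $i$ sends the integers $a(z)$ and $w(z)$ along its outgoing arcs. From these the recipients compute $\sigma$, $w$ and their backward shares locally. By~\eqref{eq:w} and induction, $w(z)\le(\Delta+2)^{R-i}$ in layer $i$. So all messages have $\bigo(R\log\Delta)$ bits.

\emph{Routing probes.} In~\ref{s:forward} and~\ref{s:back}, the probes advance by one layer per round. A message states how many offers and how many requests cross an arc. The owners of these probes are distinct nodes within distance $2R$ of the sender, so both numbers are at most $\Delta^{2R+1}$. For the duration of the step, each copy keeps one record for each passage of a probe. The record states the type of the probe (offer or request), where it came from, and where it went.

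\emph{Moving tokens.} In~\ref{s:shed}, the selected requests are traced back along their forward routes. In~\ref{s:fill}, the selected offers are traced back to layer $0$ along their backward routes, and from there along their forward routes. This is done one layer per round, again with numbers only. Suppose a copy is told that $k$ probes of a given type, among those it passed over a given arc, have been selected. It then selects any $k$ of the corresponding records and reports the resulting numbers to the copies from which these probes came. A selected record of a probe created at the copy tells the owner that it receives or sends a token.

Probes of the same type that cross an arc together enter the next splitter in arbitrary order. We may therefore take this order to be one in which the selected records at the two ends of the arc describe the same probes. The outcome is then a valid execution of~\ref{s:launch}--\ref{s:fill}. Both endpoints of each edge add the reported numbers to $f$ with the appropriate sign. In total, a step consists of a constant number of sweeps through the layers.
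\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lowpath}}

\begin{proof}
Fix a port-numbered path with nodes $-2T-1,\dots,2T+2$. The total load is conserved and all final loads lie in $\{0,\dots,L\}$. So the input $x\equiv L$ forces $y\equiv L$, and the input $x\equiv0$ forces $y\equiv0$. Now let $x(v)=L$ for $v\le0$ and $x(v)=0$ for $v\ge1$. In $T$ rounds, node $-T$ cannot distinguish this input from the first one, and node $T+1$ cannot distinguish it from the second. Hence $y(-T)=L$ and $y(T+1)=0$. These nodes are at distance $2T+1$, so
\[
 L\le2\left\lceil\frac{2T+1}{r}\right\rceil<\frac{2(2T+1)}{r}+2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lowround}}

\begin{proof}
Call the nodes of initial load $L$ white and the others black. Suppose that a $T$-round algorithm always ends with all loads at most $L-1$. Orient the edge between a white node $u$ and a black node $v$ towards $v$ if $f(u,v)\ge1$, and towards $u$ otherwise. A white node has net outflow at least $1$, so it has an outgoing edge. A black node has net inflow at most $L-1<\Delta$, so it also has an outgoing edge. Thus the orientation has no sink.

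There are $\Delta$-regular bipartite graphs of arbitrarily large girth. Hence every finite port-numbered ball of the infinite two-colored $\Delta$-regular tree occurs in some instance. It follows that the algorithm orients this tree without sinks, for every port numbering. We show that this is impossible by the round elimination argument of~\cite{BFHKLRSU16}.

The \emph{$t$-view} of a node consists of the port numberings of all nodes within distance $t$ of it. A \emph{$t$-rule} for a color lets each node of that color orient its own edges as a function of its $t$-view, so that under every port numbering no node of either color is a sink. The algorithm provides a $T$-rule.

Given a $t$-rule for one color with $t\ge1$, we define a $(t-1)$-rule for the other color. A node $v$ of the other color orients an edge away from itself if the given rule does so under \emph{every} port numbering consistent with the $(t-1)$-view of $v$. Otherwise it orients the edge towards itself. Nodes of the first color keep all their outgoing edges, so they are not sinks. Suppose that $v$ is a sink. Then for each neighbor $u$ there is an extension of the $(t-1)$-view of $v$ under which the given rule orients $\{u,v\}$ towards $v$. The part of the $t$-view of $u$ that $v$ does not see lies in the branch of the tree through $u$. These branches are disjoint, so the extensions can be combined into one port numbering. Under it, the given rule makes $v$ a sink, a contradiction.

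By induction there is a $0$-rule. All nodes of its color have the same $0$-view, so there is a port number $p$ whose edge they all orient outwards. Choose a port numbering in which all neighbors of some node $v$ of the other color use port $p$ for their edge to $v$. Then $v$ is a sink, a contradiction.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AHMP09}
O.~Angel, A.~E.~Holroyd, J.~B.~Martin, and J.~Propp.
\newblock Discrete low-discrepancy sequences.
\newblock arXiv:0910.1077, 2009.

\bibitem{BY82}
M.~L.~Balinski and H.~P.~Young.
\newblock {\em Fair Representation: Meeting the Ideal of One Man, One Vote}.
\newblock Yale University Press, 1982.

\bibitem{BBDKOSS25}
A.~Balliu, T.~Boudier, F.~d'Amore, F.~Kuhn, D.~Olivetti, G.~Schmid, and J.~Suomela.
\newblock Distributed algorithms for potential problems.
\newblock arXiv:2507.12038, 2025.

\bibitem{BBHORS19}
A.~Balliu, S.~Brandt, J.~Hirvonen, D.~Olivetti, M.~Rabie, and J.~Suomela.
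\newblock Lower bounds for maximal matchings and maximal independent sets.
\newblock In {\em FOCS}, 2019.

\bibitem{BEPS16}
L.~Barenboim, M.~Elkin, S.~Pettie, and J.~Schneider.
\newblock The locality of distributed symmetry breaking.
\newblock {\em J. ACM}, 63(3), 2016.

\bibitem{BKKMU15}
P.~Berenbrink, R.~Klasing, A.~Kosowski, F.~Mallmann-Trenn, and P.~Uzna\'nski.
\newblock Improved analysis of deterministic load-balancing schemes.
\newblock In {\em PODC}, 2015. arXiv:1404.4344.

\bibitem{BFHKLRSU16}
S.~Brandt, O.~Fischer, J.~Hirvonen, B.~Keller, T.~Lempi\"ainen, J.~Rybicki, J.~Suomela, and J.~Uitto.
\newblock A lower bound for the distributed Lov\'asz local lemma.
\newblock In {\em STOC}, 2016.

\bibitem{BKRSU21}
S.~Brandt, B.~Keller, J.~Rybicki, J.~Suomela, and J.~Uitto.
\newblock Efficient load-balancing through distributed token dropping.
\newblock In {\em SPAA}, 2021. arXiv:2005.07761.

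\bibitem{Coh95}
E.~Cohen.
\newblock Approximate max-flow on small depth networks.
\newblock {\em SIAM J. Comput.}, 24(3), 1995.

\bibitem{CHSW12}
A.~Czygrinow, M.~Ha\'n\'ckowiak, E.~Szyma\'nska, and W.~Wawrzyniak.
\newblock Distributed 2-approximation algorithm for the semi-matching problem.
\newblock In {\em DISC}, 2012.

\bibitem{FHS15}
L.~Feuilloley, J.~Hirvonen, and J.~Suomela.
\newblock Locally optimal load balancing.
\newblock In {\em DISC}, 2015. arXiv:1502.04511.

\bibitem{Fis17}
M.~Fischer.
\newblock Improved deterministic distributed matching via rounding.
\newblock In {\em DISC}, 2017.

\bibitem{HHS23}
B.~Haeupler, D.~E.~Hershkowitz, and T.~Saranurak.
\newblock Maximum length-constrained flows and disjoint paths: Distributed, deterministic and fast.
\newblock In {\em STOC}, 2023. arXiv:2111.01422.

\bibitem{HKP01}
M.~Ha\'n\'ckowiak, M.~Karo\'nski, and A.~Panconesi.
\newblock On the distributed complexity of computing maximal matchings.
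\newblock {\em SIAM J. Discrete Math.}, 15(1):41--57, 2001.

\bibitem{HP10}
A.~E.~Holroyd and J.~Propp.
\newblock Rotor walks and Markov chains.
\newblock In {\em Algorithmic Probability and Combinatorics}, Contemp. Math. 520, pages 105--126, 2010.

\bibitem{LPP08}
Z.~Lotker, B.~Patt-Shamir, and S.~Pettie.
\newblock Improved distributed approximate matching.
\newblock In {\em SPAA}, 2008.

\bibitem{RSW98}
Y.~Rabani, A.~Sinclair, and R.~Wanka.
\newblock Local divergence of Markov chains and the analysis of iterative load-balancing schemes.
\newblock In {\em FOCS}, pages 694--703, 1998.

\bibitem{SS12}
T.~Sauerwald and H.~Sun.
\newblock Tight bounds for randomized load balancing on arbitrary network topologies.
\newblock In {\em FOCS}, pages 341--350, 2012.

\bibitem{SYKY13}
T.~Shiraga, Y.~Yamauchi, S.~Kijima, and M.~Yamashita.
\newblock Deterministic random walks for rapidly mixing chains.
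\newblock arXiv:1311.3749, 2013.

\end{thebibliography}
}
\end{document}
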